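\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\calR}{\mathcal{R}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\reals}{\mathbb{R}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\axiom}[2]{\par\medskip\noindent\fbox{\parbox{0.97\textwidth}{\textbf{#1.} #2}}\par\medskip}

\title{Consistency Alone: Uniqueness and Hardness of Proportional Multi-Winner Rules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that Proportional Approval Voting is the only approval-based multi-winner rule that is consistent and agrees with the D'Hondt method on party-list profiles. Unlike earlier characterizations, this one assumes neither anonymity, neutrality, continuity, nor efficiency, and it extends to all divisor methods with positive integer divisors. It follows that, unless $\mathrm{P}=\mathrm{NP}$, no polynomial-time rule is consistent and extends D'Hondt, which answers a question of Lackner and Skowron. We then show that every symmetric and consistent rule satisfying justified representation is NP-hard, and we determine exactly when a symmetric and consistent rule can select from the core. The main tool is a local-to-global theorem: under consistency, optimality with respect to single swaps implies global optimality.
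\end{abstract}

\section{Introduction}

In an approval-based multi-winner election, each voter names the candidates she approves and a committee of $k$ candidates is chosen. If candidates belong to parties and every voter approves one party, the task is to divide $k$ seats among the parties. The D'Hondt method solves this task with three virtues. It is proportional, it is easy to compute, and it is \emph{consistent}: if two electorates have winning committees in common, exactly these committees win when the electorates vote together. Can all three virtues be kept when ballots overlap arbitrarily?

Proportional Approval Voting (PAV) keeps two of them. A voter with $x$ approved committee members contributes $1+\frac12+\dots+\frac1x$ points, and the committees with the most points win. PAV is consistent and extends D'Hondt, but it is NP-hard. \citet{LS21a} showed that PAV is the only consistent extension of D'Hondt among anonymous, neutral, and continuous rules that rank all committees. This leaves room for an efficient rule that gives up one of the side conditions. Whether such a rule exists is among the main open problems in the monograph of \citet[Section~7.1]{LS23}.

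There was reason for hope, because proportionality does not require global optimization. A committee whose PAV score cannot be raised by exchanging one member already satisfies extended justified representation, and an approximate version of this condition can be reached in polynomial time \citep{AEH18}. Such committees need not be PAV winners. Let $k=2$, let each of the ballots $\{a,c\}$, $\{a,d\}$, $\{b,c\}$, $\{b,d\}$ be cast three times, and let one more voter approve $\{a,b\}$. The committee $\{c,d\}$ scores $12$ and every exchange lowers this to $11.5$, yet $\{a,b\}$ scores $13.5$. We show that an anonymous and consistent rule that only returns local optima can never return a committee such as $\{c,d\}$. In this sense, consistency is what makes PAV hard.

\subsection{Main results}

We work with \emph{approval-based committee (ABC) choice rules}, which return a set of tied winning committees. A \emph{divisor sequence} $\dd=(d_1,d_2,\dots)$ is a non-decreasing sequence of positive integers; $(1,2,3,\dots)$ gives the D'Hondt method and $(1,3,5,\dots)$ the Sainte-Lagu\"e method. A rule is \emph{$\dd$-proportional} if its winners in party-list profiles are exactly the committees permitted by the corresponding divisor method.

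\begin{theorem}\label{thm:unique}
For every divisor sequence $\dd$, the Thiele method with weights $(1/d_1,1/d_2,\dots)$ is the only ABC choice rule that satisfies consistency and $\dd$-proportionality. In particular, consistency and D'Hondt proportionality characterize PAV.
\end{theorem}

The theorem holds for each fixed committee size and number of candidates. The characterization of PAV also holds for rules that rank all committees (Corollary~\ref{cor:ranking}), so symmetry and continuity are redundant in the result of \citet{LS21a}.

Our second result answers the computational question. For symmetric (that is, anonymous and neutral) rules it goes much further: it suffices that every party with a $1/k$ share of the votes receives one seat.

\begin{theorem}\label{thm:hard}
Let an ABC choice rule be given for every number of candidates and every committee size. Suppose that
\begin{enumerate}
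\item[(a)] all these rules satisfy consistency and D'Hondt proportionality, or
\item[(b)] all these rules satisfy consistency, symmetry, and justified representation on party-list profiles.
\end{enumerate}
Then it is NP-hard to find a winning committee.
\end{theorem}

Justified representation is the weakest of the standard proportionality axioms, so part~(b) applies to all of its strengthenings. No continuity or efficiency is assumed, and the rules for different sizes may be unrelated. At the other end of the hierarchy lies the core, recently shown to be always non-empty \citep{BGP26}. Here consistency is an obstacle even with unlimited computing time.

\begin{theorem}\label{thm:core}
For $m$ candidates and committee size $k<m$, there is a symmetric and consistent ABC choice rule whose winners always lie in the core if and only if $k\le 7$ or $m=k+1$. The same holds with full justified representation in place of the core.
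\end{theorem}

Section~\ref{sec:independence} marks the limits of Theorem~\ref{thm:hard}. Part~(a) fails if a rule only has to reproduce the D'Hondt seat numbers and may fill each party's seats in a fixed order. Part~(b) fails without neutrality.

\subsection{Related Work}

Consistency is the central axiom in the characterizations of scoring rules by \citet{Smi73} and \citet{You75} and of Approval Voting by \citet{Fis78}. For single-winner Approval Voting it is known that symmetry assumptions can often be dropped \citep{Alo06,BP22}.

For committees, \citet{SFS19} treated ranked ballots and \citet{LS21a} approval ballots, in both cases for rules that rank committees. We take the $\dd$-proportionality axiom from the latter paper, together with the idea of reading off weights from party-list profiles in which two committees tie. That Thiele methods extend divisor methods is due to \citet{BLS18}. \citet{LS21b} transfer their results to choice rules, again assuming symmetry and continuity; \citet{DL24} point out a gap in that transfer. The closest result for choice rules is by \citet{DL24}, who characterize Thiele methods, and then PAV, using anonymity, neutrality, consistency, continuity, and independence of losers. Like them, we use the separating hyperplanes of \citet{You75} and connect committees by single exchanges. Our new ingredient is a \emph{cycle} of committees, which determines the hyperplane without neutrality or continuity. Our derivation of anonymity follows an argument of \citet{You74}. We use none of the above characterizations in our proofs.

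The NP-hardness of PAV was shown by \citet{AGG15} and \citet{SFL16}, and the last step in our proof of Theorem~\ref{thm:hard} is the usual reduction in which edges of a graph act as voters. An early hardness result for all rules with given properties is due to \citet{BTT89}, who combined the hardness of Kemeny's rule with its characterization by \citet{YL78}. For committees, \citet{Don26} proves that Pareto optimality together with justified representation is NP-hard to achieve.

Justified representation and the core were introduced by \citet{ABC17}, and full justified representation by \citet{PPS21}. \citet{PS20} show that welfarist rules fail the core. \citet{Pet25} proves that all PAV winners lie in the core for $k\le7$, which we use for one direction of Theorem~\ref{thm:core}. The profile for the other direction adapts the known eight-seat example against PAV \citep[see][]{Pet25,BGP26}.

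\subsection{Structure of the Paper}

Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:local} presents the basic axioms and our two tools, and Section~\ref{sec:proportional} applies them to three notions of proportionality. Section~\ref{sec:ext} treats ranking rules, other apportionment methods, and the necessity of our assumptions. The two longer proofs, those of the local-to-global theorem and of Theorem~\ref{thm:unique}, are in Appendices~\ref{app:global} and~\ref{app:unique}.

\section{Preliminaries}\label{sec:prelim}

\noindent\textbf{Approval profiles.}
Let $C$ be a set of $m$ candidates and let $1\le k<m$. A \emph{ballot} is a non-empty subset of $C$. A \emph{profile} assigns a ballot to each member of a finite non-empty set of voters $V\subset\mathbb N$, and $n=|V|$. For profiles with disjoint voter sets, $A+A'$ denotes their union. A \emph{copy} of $A$ is a profile in which every ballot occurs as often as in $A$, and $tA$ denotes a union of $t$ disjoint copies.

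In a \emph{party-list profile}, any two ballots are equal or disjoint. The distinct ballots are the \emph{parties} $C_1,C_2,\dots$, and $n_i$ is the number of voters of $C_i$. Candidates approved by nobody form one more party with no voters.

\medskip\noindent\textbf{Committees and rules.}
A \emph{committee} is a $k$-element subset of $C$. An \emph{ABC choice rule} $\calR$ maps each profile $A$ to a non-empty set $\calR(A)$ of \emph{winning} committees. Two committees are \emph{neighbors} if they share $k-1$ members. A set of committees is \emph{connected} if it is connected under this relation; the set of all committees is. A committee is a \emph{local maximum} of a real function on committees if no neighbor has a strictly larger value.

For $c\in C$, let $x_c(W)=1$ if $c\in W$ and $x_c(W)=0$ otherwise. A function on committees is \emph{quadratic} if it is a polynomial of degree at most two in the $x_c$.

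\medskip\noindent\textbf{Thiele methods.}
Given a divisor sequence $\dd$, a ballot $B$ assigns to $W$ the score
\begin{equation}\label{eq:thiele}
s_B(W)=\frac1{d_1}+\dots+\frac1{d_{|B\cap W|}} .
\end{equation}
The score $s_A(W)$ in a profile $A$ is the sum over all voters. The Thiele method $\calT_\dd$ returns the committees of maximum score. PAV is the case $d_x=x$.

\section{Local and Global Optimality}\label{sec:local}

\subsection{Basic Axioms}

\axiom{Consistency}{If $A$ and $A'$ have disjoint voter sets and $\calR(A)\cap\calR(A')\ne\emptyset$, then $\calR(A+A')=\calR(A)\cap\calR(A')$.}

\axiom{Symmetry}{A rule is \emph{anonymous} if copies of a profile have the same winners. It is \emph{neutral} if $\calR(\sigma(A))=\sigma(\calR(A))$ for every profile $A$ and every permutation $\sigma$ of $C$. It is \emph{symmetric} if it is both.}

Every rule that maximizes a sum of scores, one for each voter, is consistent. An anonymous rule depends only on the vector of ballot counts. If it is also consistent, then $\calR(tA)=\calR(A)$. It thus extends by scaling to all non-zero vectors with non-negative rational entries, and the extension is consistent. We use this extension freely.

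\subsection{From Local to Global Maxima}

Let $\calB$ be a set of ballots, and let each $B\in\calB$ have an arbitrary real function $s_B$ on committees. For a vector $A\in\reals^\calB$, and in particular for a profile with ballots in $\calB$, let $s_A=\sum_{B}A_Bs_B$.

\begin{definition}
The family $(s_B)_{B\in\calB}$ is \emph{rich} if $\sum_Bs_B$ is constant and every quadratic function equals $s_A$ plus a constant for some $A\in\reals^\calB$.
\end{definition}

\begin{theorem}\label{thm:global}
Let $(s_B)_{B\in\calB}$ be rich and let $\calR$ be anonymous and consistent. Suppose that in every profile $A$ with ballots in $\calB$, all winners are local maxima of $s_A$. Then in every such profile all winners are global maxima of $s_A$.
\end{theorem}

The proof is in Appendix~\ref{app:global}. Neutrality is not assumed, so the theorem also covers rules that always return a single committee.

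\subsection{Local Optimality from Symmetry}

Let $W$ and $W'=(W\setminus\{a\})\cup\{b\}$ be neighbors. For a profile $A$, define the integer vector $\delta(A,W,W')$ by
\begin{align*}
\delta_{x,y}={}&\#\{\text{voters whose ballot $B$ has } |B|=y,\ a\in B,\ b\notin B,\ |B\cap W|=x\}\\
{}-{}&\#\{\text{voters whose ballot $B$ has } |B|=y,\ b\in B,\ a\notin B,\ |B\cap W'|=x\}.
\end{align*}
It compares the voters who lose their $x$-th representative in the exchange with those who gain one.

In the next two lemmas, $\calR$ is consistent and $\calD$ is a set of profiles closed under taking copies and permuting candidates. We assume that $\calR$ is symmetric on $\calD$; it need not be symmetric elsewhere. The vectors $\delta$ are indexed by the pairs $(x,y)$ where $y$ is a ballot size occurring in $\calD$ and $1\le x\le\min(k,y)$.

\begin{lemma}\label{lem:cancel}
For $i=1,\dots,r$, let $A_i\in\calD$, let $W_i\in\calR(A_i)$, and let $W_i'$ be a neighbor of $W_i$. If $\sum_i\delta(A_i,W_i,W'_i)=0$, then $W_i'\in\calR(A_i)$ for all $i$.
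\end{lemma}

\begin{proof}
After permuting the candidates in each profile, we may assume that $W_i=W$ and $W'_i=W'=(W\setminus\{a\})\cup\{b\}$ for all $i$. Let $H$ be the group of permutations that fix $a$ and $b$ and map $W$ to itself, and let $\tau$ transpose $a$ and $b$. Let $A^*$ be a union of disjoint copies of the profiles $\sigma(A_i)$, over all $i$ and all $\sigma\in H$. Since $W$ wins in each of them, consistency gives $\calR(A^*)\subseteq\calR(A_i)$ for all $i$.

The ballots counted positively in $\delta_{x,y}$ form one $H$-orbit, those counted negatively form another, and $\tau$ exchanges the two. In $A^*$, ballots in the same orbit occur equally often, and by assumption the two orbits have the same total count. All other ballots are fixed by $\tau$. Hence $\tau(A^*)$ is a copy of $A^*$, and the voters of $A^*$ can be regrouped into copies of the profiles $\tau\sigma(A_i)$. In each of these $W'$ wins, so $W'\in\calR(A^*)$.
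\end{proof}

\begin{lemma}\label{lem:weights}
Suppose some committee loses in some profile of $\calD$. Then there is a non-zero real vector $(w_{x,y})$ such that in every $A\in\calD$ all winners are local maxima of $s_A$, where
\[
s_B(W)=w_{1,|B|}+\dots+w_{|B\cap W|,|B|}.
\]
\end{lemma}

\begin{proof}
Let $P$ be the convex cone generated by the vectors $\delta(A,W,W')$ with $A\in\calD$ and $W\in\calR(A)$. By connectedness, some winner has a losing neighbor; let $\delta^0$ be the corresponding generator. If $-\delta^0\in P$, then $-\delta^0$ is a non-negative rational combination of generators, because all these vectors are integral. Clearing denominators gives a contradiction to Lemma~\ref{lem:cancel}. So $P$ is not the whole space, and some $w\ne0$ has $\langle w,\delta\rangle\ge0$ on $P$. Finally, $\langle w,\delta(A,W,W')\rangle=s_A(W)-s_A(W')$.
\end{proof}

\section{Consistent and Proportional Rules}\label{sec:proportional}

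\subsection{D'Hondt Proportionality}

A committee $W$ is \emph{$\dd$-proportional} for a party-list profile if
\begin{equation}\label{eq:minmax}
\frac{n_i}{d_{|W\cap C_i|}}\ \ge\ \frac{n_j}{d_{|W\cap C_j|+1}}
\qquad\text{whenever } W\cap C_i\ne\emptyset \text{ and } C_j\not\subseteq W .
\end{equation}

\axiom{$\dd$-proportionality}{In every party-list profile, the winners are exactly the $\dd$-proportional committees. For $d_x=x$ this is \emph{D'Hondt proportionality}.}

In a party-list profile, the Thiele score of $W$ is a sum of $k$ of the quotients $n_i/d_x$ with $1\le x\le|C_i|$. Condition~\eqref{eq:minmax} says that these are $k$ largest quotients. Hence $\calT_\dd$ is $\dd$-proportional, and it is consistent.

Uniqueness is proved in Appendix~\ref{app:unique}. The starting point is that, for any two neighboring committees, every ballot belongs to a party-list profile in which both win. Consistency then lets us trade an arbitrary ballot for single-candidate ballots when comparing these two committees. This yields local optimality and anonymity, after which Theorem~\ref{thm:global} applies.

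\subsection{Justified Representation}

A committee $W$ provides \emph{justified representation} (JR) if no candidate is approved by $n/k$ or more voters who all approve nobody in $W$. We need only the following special case, also used by \citet{Pet18}.

\axiom{JR on party-list profiles}{In a party-list profile, every winning committee contains a member of each party with at least $n/k$ voters.}

\begin{lemma}\label{lem:pairs}
Let $k\ge4$ be even and $m\ge2k+2$. Let $\calR$ satisfy consistency, symmetry, and JR on party-list profiles. Then there are reals $\beta>\gamma$ such that, in every profile whose ballots all have size two, each winner maximizes the total score given by
\[
s_{\{a,b\}}=\beta(x_a+x_b)-(\beta-\gamma)\,x_ax_b .
\]
\end{lemma}

\begin{proof}
Let $\calB$ consist of all ballots of size one or two, and apply Lemma~\ref{lem:weights} to the profiles with ballots in $\calB$. Some committee loses because of JR. Write $\alpha=w_{1,1}$, $\beta=w_{1,2}$, and $\gamma=w_{2,2}$; these are not all zero. Then $s_{\{a\}}=\alpha x_a$, and $s_{\{a,b\}}$ is as stated. We use the local optimality of a winner in four party-list profiles.

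First take $k$ parties of size two with one voter each. By JR each gets exactly one seat. Moving a seat to an unapproved candidate shows $\beta\ge0$, and moving it to another of the $k$ parties shows $\beta\ge\gamma$.

Next add a party of size one with two voters. As $(k+2)/k\le2$, it gets a seat, so one of the $k$ other parties gets none. Hence $2\alpha\ge\beta\ge0$.

Suppose that $\beta=\gamma$. Take one party of size two with two voters and $k/2$ parties of size two with three voters each. As $n/k=3/2+2/k\le2$, the first party gets a seat, so one of the others has an unelected candidate. Hence $2\beta\ge3\beta$, and $\beta=\gamma=0$. Now take one party of size two with two voters and $k$ parties of size one with one voter each. The first gets a seat and one of the others does not, so $0\ge\alpha$. Then all three weights vanish, a contradiction. Thus $\beta>\gamma$.

We check that the scores are rich. Their sum over $\calB$ is invariant under permutations of $C$ and hence constant. If $\alpha>0$, their span contains all $x_a$ and therefore all $x_ax_b$. If $\alpha=0$, then $\beta=0$, so the span contains all $x_ax_b$ and therefore also $x_a=\frac1{k-1}\sum_{b\ne a}x_ax_b$. Theorem~\ref{thm:global} completes the proof.
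\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
In case~(a) the rules are PAV by Theorem~\ref{thm:unique}, so the conclusion of Lemma~\ref{lem:pairs} holds with $\beta=1$ and $\gamma=1/2$. In case~(b) the lemma applies directly.

It is NP-complete to decide whether a 3-regular graph has an independent set of size $k_0$ \citep{GJ79}. Given such an instance, choose $t\in\{k_0+4,k_0+5\}$ so that $k=k_0+t$ is even, and add $t$ disjoint copies of $K_4$. The new graph is 3-regular and has at least $4t\ge2k+2$ vertices. It has an independent set of size $k$ if and only if the original graph has one of size $k_0$.

Let the vertices be the candidates, and for each edge let one voter approve its endpoints. A committee $W$ that spans $e(W)$ edges has score $3\beta k-(\beta-\gamma)e(W)$. So every winner minimizes $e(W)$, whatever the values of $\beta>\gamma$ are. The instance is positive if and only if an arbitrary winner is an independent set.
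\end{proof}

\subsection{The Core}

A non-empty group $S$ of voters can \emph{afford} a set $T\subseteq C$ if $|S|\ge|T|\,n/k$. A committee $W$ is in the \emph{core} if no group can afford a set in which each of its members approves more candidates than in $W$. A rule that selects from the core satisfies the following axiom.

\axiom{Full justified representation (FJR)}{If $W$ wins, $S$ can afford $T$, and each voter in $S$ approves at least $\ell$ members of $T$, then some voter in $S$ approves at least $\ell$ members of $W$.}

\begin{proof}[Proof of Theorem~\ref{thm:core}]
PAV is symmetric and consistent. For $k\le7$, all its winners lie in the core \citep{Pet25}. For $m=k+1$, a PAV winner omits a candidate $c$ that minimizes the sum of $1/|B|$ over the voters whose ballot $B$ contains $c$. These sums add up to $n$ over all candidates, so the minimum is at most $n/(k+1)$. If all voters in a group $S$ prefer $T$ to $C\setminus\{c\}$, their ballots satisfy $c\in B\subseteq T$. Hence $|S|/|T|\le n/(k+1)$, and $S$ cannot afford $T$.

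Now let $k\ge8$ and $m\ge k+2$, and suppose $\calR$ is symmetric, consistent, and satisfies FJR. Let each of the ballots
\[
\{c_1,c_2,p_1\},\qquad\{c_1,c_2,p_2\},\qquad\{e_1,e_2,e_3\},\qquad\{f_1,f_2,f_3\}
\]
be cast twice, and let $k-8$ further voters each approve a different new candidate. Then $n=k$. By FJR, every winner contains the $k-8$ new candidates, at least two of the $e_i$, and at least two of the $f_i$. The first four voters can afford $\{c_1,c_2,p_1,p_2\}$, so every winner also contains $c_1$, $c_2$, and some $p_j$.

Choose a winner $W$ with as few of $p_1,p_2$ as possible, and let $p_j\in W$. At most five seats go to the $e_i$ and $f_i$, so one of these two triples has exactly two members in $W$. Let $W'$ arise from $W$ by replacing $p_j$ with the third member. Two voters lose their third representative and two gain one, all with ballots of size three. Thus $\delta=0$, and $W'$ wins by Lemma~\ref{lem:cancel}. This contradicts the choice of $W$.
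\end{proof}

\section{Extensions}\label{sec:ext}

\subsection{ABC Ranking Rules}

An \emph{ABC ranking rule} returns a weak order of all committees, whose top elements are the winners. It is \emph{consistent} if $W\succeq W^*$ in two disjoint profiles implies $W\succeq W^*$ in their union, strictly so if one of the two comparisons is strict \citep{LS21a}.

\begin{corollary}\label{cor:ranking}
Ranking by PAV score is the only ABC ranking rule that satisfies consistency and D'Hondt proportionality.
\end{corollary}

\begin{proof}
The winners of a consistent ranking rule form a consistent choice rule, which is PAV by Theorem~\ref{thm:unique}. Fix a profile $A$ and committees $W\ne W^*$. There is a profile $Q$ whose PAV winners are exactly $W$ and $W^*$. For $k=1$ take the two ballots $W$ and $W^*$. For $k\ge2$, Lemma~\ref{lem:span} gives a profile whose score is, up to a constant, a positive multiple of $Mq_0-\sum_{j:Z_j\ne W,W^*}q_j$, where the $q_j$ are as in Lemma~\ref{lem:circle} and $M$ is a large integer.

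As $W$ and $W^*$ are tied in $tQ$, they are ranked alike in $A$ and in $A+tQ$. For large $t$, the winners of $A+tQ$ are those among $W,W^*$ with the larger PAV score in $A$. So this score determines their ranking.
\end{proof}

\subsection{Other Apportionment Methods}

The restriction to divisor methods in Theorem~\ref{thm:unique} is natural, because an inequality of the form~\eqref{eq:minmax} is necessary for a consistent extension to exist. An \emph{apportionment method} for $p$ parties maps each vote vector to a non-empty set of distributions of the $k$ seats, and treats the parties symmetrically. Let $m=pk$. A rule \emph{extends} the method if, whenever $C$ is divided into $p$ lists of size $k$ and each voter approves one list, the winners are exactly the committees whose seat distribution the method returns.

\begin{proposition}
Suppose an apportionment method has a consistent extension and does not always return all distributions. Then there are reals $w_1,\dots,w_k$, not all zero, such that every distribution $(a_1,\dots,a_p)$ returned for votes $(n_1,\dots,n_p)$ satisfies $n_iw_{a_i}\ge n_jw_{a_j+1}$ for all $i\ne j$ with $a_i\ge1$.
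\end{proposition}

\begin{proof}
The extension is symmetric on the profiles just described. Apply Lemma~\ref{lem:weights} to them, put $w_x=w_{x,k}$, and move one seat from party $i$ to party $j$.
\end{proof}

\begin{example}\upshape
The largest remainder method has no consistent extension. For $k=2$ it returns only $(1,1,0,0)$ for the votes $(12,3,2,2)$ and only $(2,0,0,0)$ for the votes $(12,3,0,0)$. Move a seat from the second party to the first in one election, and in the opposite direction in the other. The two vectors $\delta$ cancel, so Lemma~\ref{lem:cancel} would force ties in both elections.
\end{example}

\subsection{Independence of Axioms}\label{sec:independence}

Fix an order of the candidates. The following two rules are anonymous and consistent, and a winner can be found in polynomial time.

\medskip\noindent\textbf{Ties within parties matter.}
Let each voter give $1/j$ points to her $j$-th approved candidate in the fixed order, as in the Dowdall count, and let the committees with the most points win. In a party-list profile the candidates' totals are the D'Hondt quotients. So the rule produces exactly the D'Hondt seat distributions, but fills each party's seats from the top of its list. Thus Theorems~\ref{thm:unique} and~\ref{thm:hard}(a) need the axiom as formulated by \citet{LS21a}, under which \emph{all} D'Hondt proportional committees win.

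\medskip\noindent\textbf{Neutrality matters for JR.}
Process the candidates in order, in the spirit of online committee selection \citep{DHLS22}. If the committee is full, reject the current candidate. If all remaining candidates are needed to fill it, accept them. Otherwise, accept the candidate if and only if at least $n/k$ voters approve her and nobody accepted so far.

The final committee determines the outcome of every test, and each test is a homogeneous linear inequality in the ballot counts. So the rule is consistent. A candidate witnessing a violation of JR could only have been rejected because the committee was full. In that case all $k$ members passed the test, so every voter is represented. Hence the rule satisfies JR, and neutrality cannot be dropped from Theorem~\ref{thm:hard}(b).

\section{Conclusions}

Consistency by itself determines how a divisor method with positive integer divisors extends from party lists to arbitrary approval ballots. Among symmetric rules, it makes justified representation NP-hard to achieve, and it rules out the core from eight seats on unless only one candidate is left out. Unless $\mathrm{P}=\mathrm{NP}$, the failure of consistency in the known symmetric and efficient proportional rules therefore cannot be repaired.

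Our results leave open what is possible without neutrality for axioms stronger than JR. In particular, we do not know whether some consistent polynomial-time rule satisfies extended justified representation. Theorem~\ref{thm:unique} also does not cover methods with zero or irrational divisors, such as those of Adams and Huntington--Hill.

\appendix

\section{Proof of the Local-to-Global Theorem}\label{app:global}

We place two given committees on a cycle of neighbors and construct a quadratic function that confines all local maxima to this cycle. A cycle stays connected when one element is removed. This produces enough ties to determine the hyperplane that separates the two committees.

\begin{lemma}\label{lem:circle}
For any two committees $W,W^*$ there are distinct committees $Z_1,\dots,Z_m$, called \emph{arcs}, and quadratic functions $q_0,q_1,\dots,q_m$ with rational coefficients such that:
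\begin{enumerate}
\item[(i)] $W$ and $W^*$ are arcs, and $Z_j$ and $Z_{j+1}$ are neighbors for all $j$ (indices modulo $m$);
\item[(ii)] for $j\ge1$, the function $q_j$ is $1$ at $Z_j$ and $0$ at all other arcs;
\item[(iii)] $q_0$ is $0$ at all arcs, and all its local maxima are arcs. In particular, $q_0$ is negative at all other committees.
\end{enumerate}
\end{lemma}

\begin{proof}
Number the candidates $1,\dots,m$, listing first $W\setminus W^*$, then $W\cap W^*$, then $W^*\setminus W$, and then the rest. Put $Z_j=\{j,\dots,j+k-1\}$ and $q_j=x_j(1-x_{j-1})$, with indices modulo $m$. Then (i) and (ii) hold.

Let $u_1,\dots,u_m$ be equally spaced points on the unit circle, in this order, and let $\kappa(Y)=\|\sum_{c\in Y}u_c\|^2$. This function is quadratic and takes the same value at all arcs. Let $Y$ be a local maximum and $z=\sum_{c\in Y}u_c$. For all $a\in Y$ and $b\notin Y$,
\[
0\ \ge\ \|z+u_b-u_a\|^2-\|z\|^2\ =\ 2\langle z,u_b-u_a\rangle+\|u_b-u_a\|^2 ,
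\]
so $\langle z,u_b\rangle<\langle z,u_a\rangle$. Thus a line separates the points of $Y$ from the others, and $Y$ is an arc.

Let $\kappa'$ be a quadratic function with rational coefficients close to those of $\kappa$, and put
\[
q_0=\kappa'-\kappa'(Z_1)-\sum_{j=1}^m\bigl(\kappa'(Z_j)-\kappa'(Z_1)\bigr)q_j .
\]
Then $q_0$ vanishes on the arcs and is, up to a constant, as close to $\kappa$ as we wish. So every committee that is not an arc still has a strictly better neighbor. Following such improvements leads to an arc, which proves the last claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:global}]
For $m=2$ the two committees are neighbors, so assume $m\ge3$. Fix committees $W\ne W^*$. We show that $s_A(W)\ge s_A(W^*)$ whenever $W\in\calR(A)$.

Apply Lemma~\ref{lem:circle}. By richness there are $K,D_1,\dots,D_m\in\reals^\calB$ whose scores are $q_0,q_1,\dots,q_m$ up to constants. By adding a multiple of the all-ones vector we make $K$ \emph{positive}, that is, positive in every entry. For any $X\in\reals^\calB$ and all large $M$,
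\begin{equation}\label{eq:confine}
\text{$MK+X$ is positive and all local maxima of its score are arcs.}
\end{equation}
For a committee $Y$, let $U_Y$ be the set of positive vectors whose score has no local maximum other than $Y$. This set is open and closed under positive scaling, and $\calR(A)=\{Y\}$ for all rational $A\in U_Y$.

\medskip\noindent\emph{Step 1: Ties.}
Call a positive vector \emph{flat} if all local maxima of its score are arcs and, for some arc $Z_j\notin\{W,W^*\}$, the score is constant on the other arcs and no larger at $Z_j$. For example, $K$ is flat.

Every flat vector $A$ lies in the closure of $U_W$. To see this, note that the arcs other than $Z_j$ form a path containing $W$. Let $\eta_i$ be the distance from $Z_i$ to $W$ along this path, and let $\eta_j=m$. For small $\varepsilon>0$, the vector $A-\varepsilon\sum_i\eta_iD_i$ is positive, and every committee except $W$ has a strictly better neighbor. So this vector lies in $U_W$. In the same way, $A$ lies in the closure of $U_{W^*}$. In particular, $U_{W^*}\ne\emptyset$.

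\medskip\noindent\emph{Step 2: Separation.}
Let $G$ be the convex cone generated by the profiles with ballots in $\calB$ in which $W$ wins. Let $U$ be the set of non-empty finite sums of elements of $U_{W^*}$. It is an open convex cone of positive vectors.

Suppose $G$ and $U$ meet. Since $U$ is open, it then contains a non-negative \emph{rational} combination $A$ of profiles in which $W$ wins, and $W\in\calR(A)$ by consistency. Write $A$ as a sum of elements of $U_{W^*}$. As $U_{W^*}$ is open, we can move all summands but one to nearby rational vectors and adjust the last one, which becomes rational too. Consistency now gives $\calR(A)=\{W^*\}$, a contradiction.

So there is a linear function $h$ on $\reals^\calB$ with $h\ge0$ on $G$ and $h<0$ on $U$. The rational points of $U_W$ lie in $G$ and are dense in $U_W$. Hence $h\ge0$ on the closure of $U_W$, while $h\le0$ on the closure of $U_{W^*}$. By Step~1, $h$ vanishes on all flat vectors.

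\medskip\noindent\emph{Step 3: Identifying the hyperplane.}
We have $h(K)=0$. If $Z_j\notin\{W,W^*\}$, then $MK-D_j$ is flat for large $M$ by~\eqref{eq:confine}, so $h(D_j)=0$. If the score of $X\in\reals^\calB$ is constant on the arcs, then $MK+X$ is flat for large $M$, so $h(X)=0$.

Now let $A\in\reals^\calB$ satisfy $s_A(W)=s_A(W^*)$. The score of
\[
A-\sum_{j:\,Z_j\ne W,W^*}\bigl(s_A(Z_j)-s_A(W)\bigr)D_j
\]
is constant on the arcs, and hence $h(A)=0$. Therefore $h(A)=\lambda\,(s_A(W)-s_A(W^*))$ for some real $\lambda$ and all $A$. On the non-empty set $U_{W^*}$ we have $h<0$ and $s_A(W)<s_A(W^*)$, so $\lambda>0$. As $h\ge0$ on $G$, the theorem follows.
\end{proof}

\section{Uniqueness of Consistent Extensions}\label{app:unique}

Throughout this appendix, $\calR$ is consistent and $\dd$-proportional, $\calT=\calT_\dd$, and scores are given by~\eqref{eq:thiele}. Thus $\calR=\calT$ on party-list profiles, whatever the names of the voters. We do not yet know that $\calR$ is anonymous on other profiles.

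\begin{lemma}\label{lem:swap}
Let $W\in\calR(A)$ and let $W'$ be a neighbor with $s_A(W')\ge s_A(W)$. Then $s_A(W')=s_A(W)$ and $W'\in\calR(A)$.
\end{lemma}

\begin{proof}
Let $W'=(W\setminus\{a\})\cup\{b\}$. For a ballot $B$, let $x=\max(1,|B\cap W|,|B\cap W'|)$. A \emph{block} for $B$ consists of $d_x$ voters with ballot $B$ and, for each $c\in(W\cup W')\setminus B$, of $d_1$ voters with ballot $\{c\}$. A block is a party-list profile. Under both $W$ and $W'$, party $B$ has $x-1$ or $x$ seats, so every left-hand side in~\eqref{eq:minmax} is at least $1$ and every right-hand side is at most $1$. Hence $W$ and $W'$ both win in a block, and their scores there are equal.

Let $Q$ consist of one voter with ballot $\{a\}$, one with ballot $\{b\}$, and two with ballot $\{c\}$ for each $c\in W\cap W'$. In every multiple of $Q$ the winners are exactly $W$ and $W'$. These are also the only local maxima of $s_Q$.

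\medskip\noindent\emph{Step 1: Every ballot count in $A$ is divisible by $L=d_1\cdots d_k$.}
Add $MQ$ on new voters, for a large integer $M$. By consistency,
\[
\calR(A+MQ)=\calR(A)\cap\{W,W'\}.
\]
By divisibility, we can place all voters of $A$ into blocks, completing these blocks with a number of voters from $MQ$ that does not depend on $M$. The remaining voters form a profile $E$ of single-candidate ballots from $W\cup W'$. For large $M$, both $a$ and $b$ have votes in $E$, and each member of $W\cap W'$ has more votes than either. So $\calT(E)\subseteq\{W,W'\}$. Moreover,
\[
s_E(W')-s_E(W)=s_A(W')-s_A(W)\ge0,
\]
so $W'\in\calT(E)$. Consistency, applied to the blocks and $E$, gives $\calR(A+MQ)=\calT(E)$. Thus $\calT(E)=\calR(A)\cap\{W,W'\}$ contains both $W$ and $W'$, which proves both claims. Note that this step holds for every pair of neighbors.

\medskip\noindent\emph{Step 2: Arbitrary $A$.}
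Choose $M$ so large that the score of $A+MQ$ has no local maximum outside $\{W,W'\}$. There are finitely many possible sets of winners. So among sufficiently many copies of $A+MQ$, disjoint from each other and from $A$, there are $L$ with the same set of winners $F$. Their union also has the set of winners $F$, and Step~1 applies to it. Hence all members of $F$ are local maxima, and $F\subseteq\{W,W'\}$. Step~1 also shows that if $W\in F$, then $W'\in F$ and $s_A(W')=s_A(W)$. It therefore suffices to prove that $F=\calR(A)\cap\{W,W'\}$.

Let $A'+Q'$ be one of the $L$ copies, where $A'$ is a copy of $A$ and $Q'$ a copy of $MQ$. Choose a profile $\bar A$ on new voters such that $A+\bar A$ is a union of blocks. Then $A'+\bar A$ is a union of blocks too, so $W$ and $W'$ win in both profiles. We apply consistency to the same profile in two ways:
\begin{align*}
\calR\bigl((A+\bar A)+(A'+Q')\bigr)&=F,\\
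\calR\bigl(A+(\bar A+A')+Q'\bigr)&=\calR(A)\cap\{W,W'\}.\qedhere
\end{align*}
\end{proof}

\begin{lemma}\label{lem:anon}
$\calR$ is anonymous.
\end{lemma}

\begin{proof}
If all ballots occur equally often, all committees have the same score, and by Lemma~\ref{lem:swap} and connectedness they all win. Let $A'$ be a copy of $A$ disjoint from $A$. Choose $\bar A$ on new voters so that all ballots occur equally often in $A+\bar A$, and hence also in $A'+\bar A$. Consistency gives $\calR(A)=\calR(A+\bar A+A')=\calR(A')$. Two overlapping copies can be compared through a third that is disjoint from both.
\end{proof}

\begin{lemma}\label{lem:span}
If $d_1<d_k$, then every quadratic function with rational coefficients equals $s_A$ plus a constant for some positive rational vector $A$. In particular, the scores~\eqref{eq:thiele}, taken over all ballots, are rich.
\end{lemma}

\begin{proof}
Single-candidate ballots have $s_{\{c\}}=x_c/d_1$. Let $r$ be the least index with $d_r\ne d_1$, so $2\le r\le k$. For $|B|=r$,
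\[
s_B-\sum_{c\in B}s_{\{c\}}=\Bigl(\frac1{d_r}-\frac1{d_1}\Bigr)\prod_{c\in B}x_c .
\]
Summing $\prod_{c\in B}x_c$ over all $r$-element sets $B\supseteq\{a,b\}$ gives $\binom{k-2}{r-2}x_ax_b$. So all $x_c$ and $x_ax_b$ are rational combinations of the $s_B$. Finally, $\sum_Bs_B$ is invariant under permutations of $C$ and hence constant, so we can make the coefficients positive.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unique}]
We have seen that $\calT$ satisfies both axioms. It remains to show $\calR=\calT$.

If $d_1=d_k$, the score of a committee is a sum of scores of its members. Then local maxima are global, and the set of maxima is connected. Lemma~\ref{lem:swap} gives $\calR=\calT$.

Let $d_1<d_k$. By Lemmas~\ref{lem:swap}--\ref{lem:span}, Theorem~\ref{thm:global} applies, so $\calR(A)\subseteq\calT(A)$ for all $A$. Together with Lemma~\ref{lem:swap}, this shows that
\begin{equation}\label{eq:connected}
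\calR(A)=\calT(A)\quad\text{whenever $\calT(A)$ is connected.}
\end{equation}
Now let $A$ be arbitrary, $W\in\calR(A)$, and $W^*\in\calT(A)$. We must show that $W^*\in\calR(A)$. Apply Lemma~\ref{lem:circle} to $W$ and $W^*$. By Lemma~\ref{lem:span}, there are positive rational vectors $K,D_1,\dots,D_m$ whose scores are $q_0,q_1,\dots,q_m$ up to constants. Let $c_j=s_A(W)-s_A(Z_j)$. These numbers are rational and non-negative, and $c_j=0$ for $Z_j=W^*$. For a large integer $M$, put
\[
E_j=MK-D_j\quad(1\le j\le m),\qquad E_0=MK+A+\sum_{j=1}^mc_jD_j .
\]
These vectors are positive and rational. The sets $\calT(K)$ and $\calT(E_0)$ consist of all arcs, and $\calT(E_j)$ consists of all arcs except $Z_j$. All these sets are connected, so by~\eqref{eq:connected} they are also the winners under $\calR$. Thus $W^*$ wins in every non-zero summand on the left of
\[
E_0+\sum_{j=1}^mc_jE_j\ =\ A+M\Bigl(1+\sum_{j=1}^mc_j\Bigr)K ,
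\]
and hence in the sum. Since $W\in\calR(A)\cap\calR(K)$, the winners on the right are $\calR(A)\cap\calR(K)$. Therefore $W^*\in\calR(A)$.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem[Al\'os-Ferrer(2006)]{Alo06}
C.~Al\'os-Ferrer. A simple characterization of approval voting. \emph{Social Choice and Welfare}, 27, 2006.

\bibitem[Aziz et~al.(2015)]{AGG15}
H.~Aziz, S.~Gaspers, J.~Gudmundsson, S.~Mackenzie, N.~Mattei, and T.~Walsh. Computational aspects of multi-winner approval voting. In \emph{AAMAS}, 2015.

\bibitem[Aziz et~al.(2017)]{ABC17}
H.~Aziz, M.~Brill, V.~Conitzer, E.~Elkind, R.~Freeman, and T.~Walsh. Justified representation in approval-based committee voting. \emph{Social Choice and Welfare}, 48, 2017.

\bibitem[Aziz et~al.(2018)]{AEH18}
H.~Aziz, E.~Elkind, S.~Huang, M.~Lackner, L.~S\'anchez-Fern\'andez, and P.~Skowron. On the complexity of extended and proportional justified representation. In \emph{AAAI}, 2018.

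\bibitem[Bartholdi et~al.(1989)]{BTT89}
J.~Bartholdi, C.~A. Tovey, and M.~A. Trick. Voting schemes for which it can be difficult to tell who won the election. \emph{Social Choice and Welfare}, 6, 1989.

\bibitem[Becker et~al.(2026)]{BGP26}
P.~Becker, M.~Greger, and D.~Peters. Existence of the core in approval-based committee elections. arXiv:2609.11912, 2026.

\bibitem[Brandl and Peters(2022)]{BP22}
F.~Brandl and D.~Peters. Approval voting under dichotomous preferences: A catalogue of characterizations. \emph{Journal of Economic Theory}, 205, 2022.

\bibitem[Brill et~al.(2018)]{BLS18}
M.~Brill, J.-F. Laslier, and P.~Skowron. Multiwinner approval rules as apportionment methods. \emph{Journal of Theoretical Politics}, 30, 2018.

\bibitem[Do et~al.(2022)]{DHLS22}
V.~Do, M.~Hervouin, J.~Lang, and P.~Skowron. Online approval committee elections. In \emph{IJCAI}, 2022.

\bibitem[Dong(2026)]{Don26}
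C.~Dong. Jointly satisfying Pareto optimality and justified representation is NP-hard in approval-based multiwinner voting. arXiv:2609.08357, 2026.

\bibitem[Dong and Lederer(2024)]{DL24}
C.~Dong and P.~Lederer. Refined characterizations of approval-based committee scoring rules. In \emph{AAAI}, 2024. arXiv:2312.08799.

\bibitem[Fishburn(1978)]{Fis78}
P.~C. Fishburn. Axioms for approval voting: Direct proof. \emph{Journal of Economic Theory}, 19, 1978.

\bibitem[Garey and Johnson(1979)]{GJ79}
M.~R. Garey and D.~S. Johnson. \emph{Computers and Intractability}. Freeman, 1979.

\bibitem[Lackner and Skowron(2021a)]{LS21a}
M.~Lackner and P.~Skowron. Consistent approval-based multi-winner rules. \emph{Journal of Economic Theory}, 192, 2021. arXiv:1704.02453.

\bibitem[Lackner and Skowron(2021b)]{LS21b}
M.~Lackner and P.~Skowron. Axiomatic characterizations of consistent approval-based committee choice rules. arXiv:2112.10407, 2021.

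\bibitem[Lackner and Skowron(2023)]{LS23}
M.~Lackner and P.~Skowron. \emph{Multi-Winner Voting with Approval Preferences}. Springer, 2023.

\bibitem[Peters(2018)]{Pet18}
D.~Peters. Proportionality and strategyproofness in multiwinner elections. In \emph{AAMAS}, 2018.

\bibitem[Peters(2025)]{Pet25}
D.~Peters. The core of approval-based committee elections with few seats. In \emph{IJCAI}, 2025.

\bibitem[Peters and Skowron(2020)]{PS20}
D.~Peters and P.~Skowron. Proportionality and the limits of welfarism. In \emph{EC}, 2020.

\bibitem[Peters et~al.(2021)]{PPS21}
D.~Peters, G.~Pierczy\'nski, and P.~Skowron. Proportional participatory budgeting with additive utilities. In \emph{NeurIPS}, 2021.

\bibitem[Skowron et~al.(2016)]{SFL16}
P.~Skowron, P.~Faliszewski, and J.~Lang. Finding a collective set of items: From proportional multirepresentation to group recommendation. \emph{Artificial Intelligence}, 241, 2016.

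\bibitem[Skowron et~al.(2019)]{SFS19}
P.~Skowron, P.~Faliszewski, and A.~Slinko. Axiomatic characterization of committee scoring rules. \emph{Journal of Economic Theory}, 180, 2019.

\bibitem[Smith(1973)]{Smi73}
J.~H. Smith. Aggregation of preferences with variable electorate. \emph{Econometrica}, 41, 1973.

\bibitem[Young(1974)]{You74}
H.~P. Young. An axiomatization of Borda's rule. \emph{Journal of Economic Theory}, 9, 1974.

\bibitem[Young(1975)]{You75}
H.~P. Young. Social choice scoring functions. \emph{SIAM Journal on Applied Mathematics}, 28, 1975.

\bibitem[Young and Levenglick(1978)]{YL78}
H.~P. Young and A.~Levenglick. A consistent extension of Condorcet's election principle. \emph{SIAM Journal on Applied Mathematics}, 35, 1978.

\end{thebibliography}

\end{document}
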